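# Inductive Theorems of Accumulator Programs: A Complete Classification over Groups and Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the groups and rings over which equivalence proofs for recursive programs with accumulators can be fully automated. The programs are Logically Constrained Term Rewriting Systems (LCTRSs) that recurse on the structure of their input and never test their data. We prove that, for every finitely generated group, equivalence is decidable if and only if the group is virtually nilpotent. For every finitely generated ring with unit, it is decidable if and only if the ring is finite. In all other cases the inductive theorems are not even recursively enumerable, so no effective method of lemma generation is complete. This already happens for one fixed program on lists with three accumulators. In particular, equivalence of macro tree transducers with output in a free group is undecidable, although it is decidable without accumulators.

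## 1. Introduction

Fuhs, Kop and Nishida [9] verify procedural programs by translating them into LCTRSs and showing that an equation between two implementations is an inductive theorem. The hard step is to find lemmas that describe how the accumulators evolve. They give two heuristics for this step and ask for stronger ones.

A feature of LCTRSs is that the data theory is a parameter. This raises a basic question: *for which theories can lemma generation be complete?* With guards on integers, the answer is negative for the familiar reason that counter machines can be simulated. We therefore remove all guards and allow only structural recursion. What remains is the difficulty caused by accumulators.

*Aims.* We answer the question for all finitely generated groups and rings. For such a structure $G$, let $\mathrm{Ind}(G)$ be the problem of deciding whether an equation is an inductive theorem of an accumulator system over $G$ (§2). A group is *virtually nilpotent* if it has a nilpotent subgroup of finite index.

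**Theorem 1.1.** *Let $G$ be a finitely generated group.*

1. *If $G$ is virtually nilpotent, then $\mathrm{Ind}(G)$ is decidable.*
2. *Otherwise $\mathrm{Ind}(G)$ is $\Pi^0_1$-hard. This holds for equations $s(x)\approx 1$ over a fixed system on lists with three accumulators. The system depends only on the number of generators of $G$.*

**Theorem 1.2.** *Let $R$ be a finitely generated associative ring with unit. If $R$ is finite, then $\mathrm{Ind}(R)$ is decidable. Otherwise it is $\Pi^0_1$-hard, again for a fixed system on lists with three accumulators.*

Theorem 1.1 makes no assumption of linearity, solvability or residual finiteness. Its second case includes non-abelian free groups, $\mathrm{SL}_2(\mathbb Z)$, the lamplighter group, and every infinite finitely generated torsion group.

*Scope.* Over free constructors, accumulator systems are the total deterministic macro tree transducers, whose equivalence problem is a long-standing open question [11]. We do **not** settle that problem, nor its variant for strings. We do show that the string variant cannot be solved by an algorithm that also works in the free group (Corollary 4.7).

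*Structure.* We fix notation in §2 and translate Diophantine equations into inductive conjectures in §3. In §4 we show that this translation is correct over every group that is not virtually nilpotent. The decision procedure is given in §5, and rings are treated in §6. We discuss related and future work in §§7–8 and then conclude.

### 1.1 Motivating Example

**Example 1.3.** Let $a,b$ be group elements and let $p\ge q\ge1$. Write $[x,y]=x^{-1}y^{-1}xy$, and nest longer commutators to the left. Consider this program:

```
u = 1;  repeat p times  u = u * a;
v = 1;  repeat q times  v = v * a;
z = b;  repeat p times  { v = v * a;  z = [z, inv(u) * v]; }
return z;
```

If $p>q$, then $v$ meets $u$ during the last loop. At that moment $z$ becomes $1$, and it stays $1$. If $p=q$, the result is $[b,a,a^2,\dots,a^p]$. So the program detects whether $p=q$ without any conditional, provided this commutator is non-trivial. Structural recursion can realize polynomial loop bounds, which brings in Hilbert's tenth problem.

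The commutator may be trivial for all $a$ and $b$, as happens in a group of finite exponent. We therefore also let the input choose the operations in the loop bodies. The main work is to show that some choice succeeds unless the group is virtually nilpotent.

## 2. Preliminaries

### 2.1 Accumulator Systems

Fix a group $G$ with a finite generating set $S$ closed under inverses. We use LCTRSs as in [9], with a theory sort $\mathsf{data}$ interpreted as $G$, and with product and inverse as calculation symbols. A second sort $\mathsf{tree}$ is generated by finitely many constructors. We speak of *lists* if one constructor is a constant $\mathsf{nil}$ and all others are unary.

**Definition 2.1.** An *accumulator system* has finitely many defined symbols
$$f:[\mathsf{tree}\times\mathsf{data}^{k_f}]\Rightarrow\mathsf{data}.$$
The last $k_f$ arguments are the *accumulators*. *Expressions* are given by
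$$e::=1\mid s\mid y\mid e\cdot e\mid e^{-1}\mid f(x,e_1,\dots,e_{k_f}),$$
where $s\in S$, $y$ is a data variable and $x$ is a tree variable. For every $f$ and every constructor $c$ there is exactly one rule
$$f(c(x_1,\dots,x_n),y_1,\dots,y_{k_f})\to e,$$
and $e$ uses only variables of the left-hand side.

An equation $e\approx e'$ between expressions is an *inductive theorem* if its sides are convertible under every substitution of ground trees and group elements for its variables. The input of $\mathrm{Ind}(G)$ is a system together with an equation.

### 2.2 Words

A *word in $k$ variables* is a formal product of elements of $S$ and of $y_1^{\pm1},\dots,y_k^{\pm1}$. It defines a map $G^k\to G$. As $S$ generates $G$, words may contain arbitrary constants from $G$.

By induction on a ground tree $t$, the call $f(t,y_1,\dots,y_{k_f})$ unfolds to a word $W_f(t)$, with nested calls corresponding to substitution of words. This gives every ground data term a value in $G$. Rewriting preserves the value, and innermost evaluation reaches it. Hence an equation is an inductive theorem exactly when its two sides always have the same value.

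For a word $w$ in one variable, put
$$\widehat w(y)=w(1)^{-1}w(y),$$
so that $\widehat w(1)=1$. We write $\Phi^{\circ n}$ for the $n$-fold iterate of a map $\Phi$.

### 2.3 Results from the Literature

Besides standard facts on finitely generated nilpotent groups [16], we use three published theorems.

**Theorem 2.2** (Davis, Putnam, Robinson, Matiyasevich; see [12]). *There are $r,d\in\mathbb N$ such that the following problem is $\Pi^0_1$-complete. Given $A,B\in\mathbb N[n_1,\dots,n_r]$ of degree at most $d$, does $A=B$ have no solution in $\mathbb N^r$?*

A *law* is a constant-free group identity.

**Theorem 2.3** (Burns and Medvedev [7]). *Suppose that every finitely generated metabelian group satisfying a given law is virtually nilpotent. Then so is every finitely generated residually finite group satisfying that law.*

**Theorem 2.4** (Shirshov; see [15]). *Let $R$ be a finitely generated ring satisfying a multilinear polynomial identity in which some coefficient is $1$. If every element of $R$ is a root of a monic integer polynomial, then the additive group of $R$ is finitely generated.*

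## 3. Transforming Diophantine Equations into LCTRSs

### 3.1 The Loop Body

**Definition 3.1.** A *setting* is a tuple $\theta=(h,k,\ell,b)$ of words in one variable. Its *step* is the map
$$\Phi_\theta(u,v,z)=\Bigl(u,\ h(v),\ \bigl[\widehat\ell(z),\ \widehat k\bigl(u^{-1}h(v)\bigr)\bigr]\Bigr).$$
For $p\ge q\ge1$, let $\mathrm{out}_\theta(p,q)$ be the third component of
$$\Phi_\theta^{\circ p}\bigl(h^{\circ p}(1),\ h^{\circ q}(1),\ b(1)\bigr).$$

Example 1.3 is the setting with $h(y)=ya$, $k(y)=\ell(y)=y$ and constant $b$.

**Lemma 3.2.** *If $p>q$, then $\mathrm{out}_\theta(p,q)=1$ for every setting $\theta$.*

*Proof.* After step $i$, the second component is $h^{\circ(q+i)}(1)$. We have $1\le p-q\le p$. In step $p-q$, the argument of $\widehat k$ is therefore $1$, and the third component becomes $1$. It remains $1$ because $\widehat\ell(1)=1$. ∎

**Definition 3.3.** A group is *responsive* if for every $m\ge1$ there is a setting $\theta$, with constants from that group, such that $\mathrm{out}_\theta(m,m)\ne1$.

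This definition makes sense whether or not the group is finitely generated.

### 3.2 Polynomially Many Iterations

Take $r,d$ from Theorem 2.2. Let $\mathcal M$ be the set of monomials of degree at most $2d$ in $n_1,\dots,n_r$, including the monomial $1$.

**Lemma 3.4.** *There is an accumulator system $\mathcal R_S$ on lists, with at most three accumulators per symbol, that has the following properties.*

1. *Every list $t$ determines a setting $\theta(t)$ and a vector $\vec n(t)\in\mathbb N^r$. Every pair of a setting and a vector arises from some list.*
2. *For each $p\in\mathbb N[n_1,\dots,n_r]$ of degree at most $2d$, one can compute a triple of expressions in $x,y_1,y_2,y_3$ which for $x=t$ defines $\Phi_{\theta(t)}^{\circ p(\vec n(t))}$.*

*Proof.* The unary constructors are:

- $\mathsf{inc}_j$, for $1\le j\le r$;
- $\mathsf{edit}_{w,s}$, for $w\in\{h,k,\ell,b\}$ and $s\in S\cup\{y,y^{-1}\}$.

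For $\mathsf{nil}$, all four words are empty and $\vec n=\vec0$. The constructor $\mathsf{inc}_j$ increases $n_j$ by one and keeps the setting. The constructor $\mathsf{edit}_{w,s}$ appends $s$ to the word $w$ and resets $\vec n$ to $\vec0$. Performing all edits first and then all increments proves (1).

Each of the four words $w$ has a defined symbol $\mathsf w$, with rules
$$\mathsf w(\mathsf{nil},y)\to1,\qquad \mathsf w(\mathsf{edit}_{w,s}(x),y)\to\mathsf w(x,y)\cdot s,$$
and $\mathsf w(c(x),y)\to\mathsf w(x,y)$ for every other unary constructor $c$.

For each $\mu\in\mathcal M$ we add three symbols with three accumulators each. We regard them as one triple $I_\mu(x)$ and arrange that
$$I_\mu(t)=\Phi_{\theta(t)}^{\circ\mu(\vec n(t))}.\tag{3.1}$$
A composition of such triples is again a triple of expressions, obtained by nesting calls. The rules are as follows.

- For $\mathsf{nil}$ and for each $\mathsf{edit}$ constructor, $I_1$ is the step of the new setting. It is written using the formula of Definition 3.1 and the right-hand sides just given. Every other $I_\mu$ is $(y_1,y_2,y_3)$.
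- For $\mathsf{inc}_j$, expand
$$\mu(\vec n+\vec e_j)=\sum_{\nu\in\mathcal M}c_\nu\,\nu(\vec n),\qquad c_\nu\in\mathbb N.$$
Let $I_\mu(\mathsf{inc}_j(x))$ be a composition containing $c_\nu$ copies of $I_\nu(x)$ for each $\nu$.

Composing iterates of one map adds their exponents, so (3.1) follows by induction on $t$. For (2), compose the triples $I_\mu(x)$ with multiplicities given by the coefficients of $p$. ∎

**Proposition 3.5.** *If $G$ is responsive, then it is $\Pi^0_1$-hard to decide whether an equation $s(x)\approx1$ is an inductive theorem of $\mathcal R_S$.*

*Proof.* Given $A,B$ as in Theorem 2.2, put
$$p=A^2+B^2+1,\qquad q=2AB+1.$$
Then $p\ge q\ge1$ on $\mathbb N^r$, with $p=q$ exactly at the solutions of $A=B$.

The second component of $\Phi_\theta^{\circ n}(1,1,1)$ is $h^{\circ n}(1)$. So Lemma 3.4 lets us compute an expression $s(x)$ whose value on $t$ is
$$\mathrm{out}_{\theta(t)}\bigl(p(\vec n(t)),\,q(\vec n(t))\bigr).$$

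If $A=B$ has no solution, this value is always $1$ by Lemma 3.2. If $\vec n$ is a solution, let $m=p(\vec n)$ and choose $\theta$ with $\mathrm{out}_\theta(m,m)\ne1$. A list that determines $\theta$ and $\vec n$ is then a counterexample. ∎

## 4. Responsive Groups

We now show that every finitely generated group is responsive or virtually nilpotent. We first give two sufficient conditions for responsiveness (§4.1), and then study the groups that meet neither (§4.2).

### 4.1 Two Sufficient Conditions

Let
$$E_m(x,a)=[x,a,a^2,\dots,a^m].$$

**Lemma 4.1.** *If $G$ satisfies none of the laws $E_m=1$ for $m\ge1$, then $G$ is responsive.*

*Proof.* In the setting of Example 1.3 we have $\mathrm{out}_\theta(m,m)=E_m(b,a)$. ∎

The second condition rests on interpolation. The following argument is classical and goes back to Maurer and Rhodes [13] for finite groups.

**Lemma 4.2.** *Let $T$ be a non-abelian simple group and let $X\subseteq T$ be finite. Every function $X\to T$ is given by a word in one variable with constants from $T$.*

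*Proof.* Fix $x\in X$. For $Y\subseteq X\setminus\{x\}$, let $K_Y$ be the set of values $w(x)$, where $w$ ranges over the words that map all of $Y$ to $1$. This is a normal subgroup of $T$.

Constant words give $K_\emptyset=T$. For $x'\ne x$, the word $y\,x'^{-1}$ shows that $K_{\{x'\}}\ne1$, so $K_{\{x'\}}=T$. Taking commutators of words gives
$$K_{Y\cup Y'}\supseteq[K_Y,K_{Y'}].$$
Since $[T,T]=T$, induction yields $K_{X\setminus\{x\}}=T$.

Thus some word takes any prescribed value at $x$ and the value $1$ on the rest of $X$. Multiply such words over all $x\in X$. ∎

A *section* of $G$ is a quotient of a subgroup of $G$.

**Lemma 4.3.** *If $G$ has an infinite simple section, then $G$ is responsive.*

*Proof.* It suffices to show that the section $T$ is responsive. Indeed, lifting the constants of a setting to $G$ lifts its output, and a lift of a non-trivial element is non-trivial.

An infinite simple group is non-abelian, so there are $\alpha,\beta\in T$ with $\gamma=[\alpha,\beta]\ne1$. Given $m$, choose distinct elements $v_0=1,v_1,\dots,v_{2m}$ of $T$. For $1\le i\le m$, put $d_i=v_m^{-1}v_{m+i}\ne1$. By Lemma 4.2 there are words $h,k,\ell$ with

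- $h(v_i)=v_{i+1}$ for $0\le i<2m$;
- $k(1)=1$ and $k(d_i)=\beta$ for $1\le i\le m$;
- $\ell(1)=1$ and $\ell(\gamma)=\alpha$.

Let $b$ be the constant $\gamma$. For $1\le i\le m$, the step of this setting maps $(v_m,v_{m+i-1},\gamma)$ to $(v_m,v_{m+i},\gamma)$. Hence $\mathrm{out}_\theta(m,m)=\gamma\ne1$. ∎

### 4.2 The Remaining Groups

Fix $m\ge1$.

**Lemma 4.4.** *A finitely generated residually finite group satisfying $E_m=1$ is virtually nilpotent.*

*Proof.* By Theorem 2.3, it suffices to treat a metabelian group $M=\langle a_1,\dots,a_j\rangle$ satisfying the law. Its commutator subgroup $M'$ is a module over the abelian group $M/M'$. For $x\in M'$, the law says that
$$(a-1)(a^2-1)\cdots(a^m-1)$$
acts as zero on $M'$, for every $a\in M$.

Put $n=m!$. Each of the displayed factors divides $a^n-1$, so $(a^n-1)^m$ acts as zero as well.

The subgroup $M_0=\langle M',a_1^n,\dots,a_j^n\rangle$ has finite index in $M$. The operators $a_i^n-1$ on $M'$ commute and are nilpotent. Therefore $[M',M_0,\dots,M_0]=1$ for sufficiently many copies of $M_0$. As $M_0/M'$ is abelian, $M_0$ is nilpotent. ∎

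The next lemma follows a well-known argument of Milnor [14].

**Lemma 4.5.** *Let $G$ be finitely generated and satisfy $E_m=1$. If $K$ is normal in $G$ and $G/K$ is virtually nilpotent, then $K$ is finitely generated.*

*Proof.* For $x,a\in G$, write $x_j=a^{-j}xa^j$. We first show that $\langle x_j:j\in\mathbb Z\rangle$ is finitely generated.

Put $E_0=x_0$ and $s_i=1+\dots+i$. The word $E_i$ is $E_{i-1}^{-1}$ followed by a copy of $E_{i-1}$ with all indices increased by $i$. By induction, $E_i$ is a word in $x_0,\dots,x_{s_i}$ in which each of $x_0$ and $x_{s_i}$ occurs exactly once, with exponent $\pm1$.

Let $s=s_m$. The conjugates of the relation $E_m=1$ express $x_{j+s}$ in terms of $x_j,\dots,x_{j+s-1}$. They also express $x_j$ in terms of $x_{j+1},\dots,x_{j+s}$. So $x_0,\dots,x_{s-1}$ generate all the $x_j$.

Since $G/K$ is finitely generated and virtually nilpotent, there is a series
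$$G=H_0\trianglerighteq H_1\trianglerighteq\dots\trianglerighteq H_n=K$$
whose factors are finite or infinite cyclic. Suppose that $H_i$ is finitely generated.

- If $H_i/H_{i+1}$ is finite, then $H_{i+1}$ is finitely generated, being of finite index.
- Otherwise $H_i=\langle a,X\rangle$, where $a$ maps to a generator of the factor and $X\subseteq H_{i+1}$ is finite. Then $H_{i+1}$ is generated by the conjugates of $X$ under the powers of $a$. By the first part, finitely many of these suffice.

The claim follows by induction on $i$. ∎

**Proposition 4.6.** *A finitely generated group that is not responsive is virtually nilpotent.*

*Proof.* Let $G$ be such a group. By Lemma 4.1 it satisfies some law $E_m=1$. By Lemma 4.3 all its simple sections are finite.

Let $K$ be the intersection of all normal subgroups of finite index in $G$. Then $G/K$ is residually finite, hence virtually nilpotent by Lemma 4.4. By Lemma 4.5, $K$ is finitely generated. It remains to show that $K=1$.

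Suppose not. A non-trivial finitely generated group has a simple quotient, and for $K$ this quotient is finite. So $K$ has a proper subgroup of some finite index $n$. Let $K_0$ be the intersection of the finitely many subgroups of index $n$ in $K$. It is a proper characteristic subgroup of finite index in $K$, and hence normal in $G$.

The group $\overline G=G/K_0$ has the finite normal subgroup $F=K/K_0$, and $\overline G/F$ is virtually nilpotent. Intersect the centralizer of $F$ with the preimage of a nilpotent subgroup of finite index in $\overline G/F$. The result has finite index in $\overline G$. It is a central extension of a nilpotent group, and so it is nilpotent.

Thus $\overline G$ is finitely generated and virtually nilpotent, and therefore residually finite [16]. By the definition of $K$ we get $K\subseteq K_0$, a contradiction. ∎

Propositions 3.5 and 4.6 prove Theorem 1.1(2).

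### 4.3 Consequences

A $\Pi^0_1$-hard set is not recursively enumerable. So if $G$ is not virtually nilpotent, every sound calculus with effectively checkable proofs misses some inductive theorem of $\mathcal R_S$. This includes rewriting induction with arbitrary lemmas and auxiliary functions, whenever its side conditions are certified effectively. By Lemma 3.2, the missed equation can be taken to hold in *every* group, under every interpretation of the generators.

**Corollary 4.7.** *It is undecidable whether every output of a total deterministic macro tree-to-string transducer over $\{a,b,a^{-1},b^{-1}\}$ freely reduces to the empty word. This holds for list inputs and six parameters.*

*Proof.* Such a transducer is an accumulator system that does not use the inverse operation. Apply Theorem 1.1(2) to the free group on $a,b$, and eliminate inverses as follows.

Replace each accumulator by a pair holding its value and the inverse of that value. Replace each defined symbol by two symbols, computing its result and the inverse of its result. Then push all inverses down to letters, accumulators and calls. Finally, turn $s(x)$ into a start symbol by unfolding it once for each constructor. ∎

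## 5. Generating Lemmas for Virtually Nilpotent Groups

We now prove Theorem 1.1(1). Over a virtually nilpotent group, the effect of a call on its accumulators can be recorded by boundedly many rational numbers. Polynomial equations between these numbers then form a complete supply of lemmas.

### 5.1 Polynomial Invariants

A *polynomial grammar* has finitely many nonterminals $X$, each with a dimension $d_X$. It has finitely many rules $X\to P(X_1,\dots,X_n)$, where $n\ge0$ and $P$ is a polynomial map over $\mathbb Q$ of matching dimensions. Let $L(X)\subseteq\mathbb Q^{d_X}$ be the least sets closed under the rules.

The next lemma is the method of Seidl, Maneth and Kemper [17]. We include the short proof.

**Lemma 5.1.** *It is decidable whether $L(X_0)\subseteq\{0\}$.*

*Proof.* We run two searches in parallel. The first looks for a derivation of a non-zero vector from $X_0$. The second looks for algebraic sets $V_X\subseteq\mathbb C^{d_X}$, defined over $\mathbb Q$, that are closed under the rules and satisfy $V_{X_0}\subseteq\{0\}$. Each candidate can be checked by quantifier elimination over $\mathbb C$.

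Both searches are sound. If $L(X_0)\subseteq\{0\}$, the Zariski closures of the sets $L(X)$ form a valid candidate. They are defined by finitely many rational polynomials, by Hilbert's basis theorem. They are closed under the rules because polynomial maps are continuous and the closure of a product is the product of the closures. So one search succeeds. ∎

### 5.2 Describing Words

Let $G$ be finitely generated and virtually nilpotent. It has a torsion-free nilpotent normal subgroup $N$ of finite index. For some $e\ge2$, the group $N$ embeds in the upper unitriangular $e\times e$ integer matrices [16]. Inducing this representation to $G$ gives a faithful rational matrix representation. In it, $N$ acts block-diagonally with unitriangular blocks of size $e$. We identify $G$ with its image.

Let $\mathcal A$ be the $\mathbb Q$-span of $G$, and let $J$ be the span of the elements $g(n-1)$ with $g\in G$ and $n\in N$. The identity
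$$(n-1)g=g(g^{-1}ng-1)$$
shows that $J$ is a two-sided ideal of $\mathcal A$. It also shows that $J^e=0$, because any product of $e$ factors $n-1$ vanishes.

Let $Q$ be the image of $G$ in $\mathcal A/J$. This is a quotient of $G/N$, so it is finite. Choose a representative $\rho(q)\in G$ for each $q\in Q$. The matrices $\rho(q)+\xi$ with $\xi\in J$ form a group containing $G$, with inverses given by
$$(\rho+\xi)^{-1}=\sum_{i<e}(-\rho^{-1}\xi)^i\rho^{-1}.\tag{5.1}$$
Since $G$ is fixed, these finitely many data can be built into the algorithm.

A word $w$ in $k$ variables induces a map $\overline w:Q^k\to Q$. For each $\vec q\in Q^k$, define $P_{w,\vec q}:J^k\to J$ by
$$w\bigl(\rho(q_1)+\xi_1,\dots,\rho(q_k)+\xi_k\bigr)=\rho\bigl(\overline w(\vec q)\bigr)+P_{w,\vec q}(\xi_1,\dots,\xi_k).$$
By (5.1), this is a polynomial map in the coordinates of a fixed basis of $J$. Its degree is less than $e$, since every term containing $e$ factors from $J$ vanishes.

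**Definition 5.2.** The *type* of $w$ is $\overline w$. The *vector* of $w$ lists the coefficients of all monomials of degree less than $e$ in all the maps $P_{w,\vec q}$.

For fixed $k$ there are finitely many types, and all vectors have the same dimension.

**Lemma 5.3.** *Let $w'=w(v_1,\dots,v_k)$. The types of $w,v_1,\dots,v_k$ determine the type of $w'$. Given these types, the vector of $w'$ is a computable polynomial function of the vectors of $w,v_1,\dots,v_k$.*

*Proof.* Types compose as maps. With $\vec q\,'=(\overline{v_1}(\vec q),\dots,\overline{v_k}(\vec q))$, we have
$$P_{w',\vec q}=P_{w,\vec q\,'}\circ(P_{v_1,\vec q},\dots,P_{v_k,\vec q}).$$
This is an identity of polynomials, as $\mathbb Q$ is infinite. Each coefficient of the composition is a polynomial in the coefficients of its parts. ∎

Products and inverses are covered by taking $w=y_1y_2$ and $w=y_1^{-1}$.

### 5.3 The Decision Procedure

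*Proof of Theorem 1.1(1).* Given a system and an equation, we build a polynomial grammar in three stages.

*Tree variables.* Introduce a nonterminal $X_\tau$ for each assignment $\tau$ of types to the defined symbols. Take a constructor $c$ and assignments $\tau_1,\dots,\tau_n$ for its children. Applying Lemma 5.3 along the right-hand sides for $c$ yields an assignment $\tau$ and a rule
$$X_\tau\to P(X_{\tau_1},\dots,X_{\tau_n}).$$
By induction, $L(X_\tau)$ consists exactly of the tuples of vectors of $(W_f(t))_f$, for those trees $t$ whose words have the types $\tau$.

*Data variables.* Regard group elements as words in no variables. Introduce a nonterminal $Y_q$ for each $q\in Q$, with rules that start from $1$ and multiply by a generator. Then $L(Y_q)$ consists of the vectors of the elements of $G$ of type $q$.

*The equation.* Choose a nonterminal of the appropriate kind for each variable of the equation. By Lemma 5.3, this choice determines the types of the two sides and gives their vectors as polynomial functions. Add a rule for a new nonterminal $X_0$ that returns the difference of these vectors, together with one extra coordinate. That coordinate is $0$ if the types agree and $1$ otherwise. Do this for every choice.

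Two elements of $G$ are equal exactly when their types and vectors agree. So the equation is an inductive theorem if and only if $L(X_0)\subseteq\{0\}$. This is decidable by Lemma 5.1. ∎

## 6. Rings

Accumulator systems over a ring $R$ are defined as in §2, using $0$, $1$, $+$, $-$, $\cdot$ and a finite set of generators.

*Proof of Theorem 1.2.* If $R$ is finite, a call $f(t,\cdot)$ denotes one of finitely many functions. The tuples of functions that arise from trees can be computed by saturation, and the equation can be checked on all of them.

Now let $R$ be infinite. For $m\ge1$, consider the monic integer polynomial
$$F_m(X)=\prod_{i=1}^m\bigl(X^{m+i}-X^m\bigr),$$
and let $D$ be its degree. We claim that $F_m(a)\ne0$ for some $a\in R$.

Suppose otherwise. Then every element of $R$ is integral. Taking the $D$-fold finite difference of $F_m$ shows that $R$ satisfies
$$\sum_{\sigma\in\mathrm{Sym}(D)}x_{\sigma(1)}\cdots x_{\sigma(D)}=0.$$
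By Theorem 2.4, the additive group of $R$ is finitely generated. It is also annihilated by the non-zero integer $F_m(2)$. So $R$ is finite, a contradiction.

We now repeat §3. A setting is a single element $a\in R$, with step
$$\Phi_a(u,v,z)=\bigl(u,\ av,\ z(av-u)\bigr).$$
Two symbols without accumulators hold $a$ and a monomial $c$, initially $0$ and $1$. An edit either multiplies $c$ by a generator, or adds $\pm c$ to $a$ and resets $c$ to $1$. Every $a\in R$ arises in this way. As before, each edit resets $\vec n$, and the construction of the triples $I_\mu$ is unchanged.

The second component of $\Phi_a^{\circ n}(1,1,1)$ is $a^n$. For $p,q$ as in Proposition 3.5, we therefore obtain an expression for the third component of $\Phi_a^{\circ p}(a^p,a^q,1)$. Its value is
$$\prod_{i=1}^{p}\bigl(a^{q+i}-a^p\bigr).$$
This is $0$ if $p>q$, and it is $F_p(a)$ if $p=q$. By the claim, the expression vanishes on all lists exactly when $A=B$ has no solution. ∎

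## 7. Related Work

### 7.1 Rewriting Induction

Fuhs, Kop and Nishida [9] develop rewriting induction for LCTRSs over arbitrary theories, with generalization techniques aimed at accumulators. Giesl, Kühnemann and Voigtländer [10] instead transform programs so that accumulators no longer obstruct induction. Both approaches give sufficient conditions for equivalence. Theorems 1.1 and 1.2 identify the groups and rings over which an effective complete method can exist, already for guard-free structural recursion.

### 7.2 Equivalence of Transducers

Macro tree transducers are studied by Engelfriet and Vogler [8], and Maneth [11] surveys their equivalence problem. Seidl, Maneth and Kemper [17] decide equivalence of deterministic top-down tree-to-string transducers, also with output in a free group. They further treat macro tree transducers with unary output. Section 5 uses their method of polynomial invariants; see also Benedikt et al. [2] and Bojańczyk [4]. Corollary 4.7 shows that their free-group theorem does not extend to accumulators.

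The closest negative result is due to Boiret, Piórkowski and Schmude [3]. They prove undecidability for register automata over $\mathbb Z[x]$ with substitution, which in essence gives the case $R=\mathbb Z$ of Theorem 1.2. The idea of simulating a zero test by a product that vanishes on an initial segment of the positive integers comes from their work. Bojańczyk and Schmude [6] study decidable restrictions of substitution. Recent undecidability results at higher types concern polyregular terms [5] and recursion schemes [18], whereas the systems here are first-order.

Using commutators as Boolean gates is due to Maurer and Rhodes [13] and Barrington [1]. The contribution of this paper is the classification. It combines one reduction for all groups, in which the input selects the loop body, with a proof that the reduction can fail only for virtually nilpotent groups. The deep group theory needed for that proof is contained in Theorem 2.3.

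## 8. Directions for Future Work

The main open cases are free monoids and free term algebras. Our reduction needs one equality between accumulators to erase a previously computed value. Cancellation provides this in groups, and multiplication by zero provides it in rings. We know of no substitute for strings or trees.

It would also be useful to know whether fewer than three accumulators suffice for every group in Theorem 1.1(2), and to determine the complexity of the decidable cases.

## 9. Conclusions

We have classified the finitely generated groups and rings over which inductive theorems of guard-free accumulator programs are decidable: they are the virtually nilpotent groups and the finite rings. For these groups, finitely many polynomial invariants prove every true equation. For every other group or ring in the classification, one fixed program on lists has inductive theorems beyond the reach of any given sound, effective proof system.
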